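\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rest}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}

\title[The density gap for Ginzburg--Landau vortices]{A short proof of the density gap for higher-dimensional Ginzburg--Landau vortices}
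\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pigati and Stern proved that, when critical points of the complex Ginzburg--Landau energy in dimension $n\ge3$ concentrate on a plane of codimension two, the limit density belongs to $\{1\}\cup[2,\infty)$, and that each of these values occurs. We give a short proof of both statements, in the same generality. The main step is a linear estimate, obtained by a Fourier transform in the two normal variables. It shows that on most normal slices the energy density is that of the planar Biot--Savart field of the vortices in the slice. The gap then follows from the area formula and one comparison of two scales in the monotonicity formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Ginzburg--Landau equations and the possible densities}
On a Riemannian manifold $(M^n,g)$, consider the energy of a map $u:M\to\C$ given by
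\[
\int_M e_\eps(u)\,d\vol_g,\qquad e_\eps(u)=\frac{|du|_g^2}{2}+\frac{W(u)}{\eps^2},\qquad W(u)=\frac{(1-|u|^2)^2}{4}.
\]
Its critical points are the solutions of
\begin{equation}\label{gl}
\eps^2\Delta_g u=-(1-|u|^2)u.
\end{equation}
A planar vortex of degree one has energy about $\pi L$, where $L:=\lvert\log\eps\rvert$. For a sequence of solutions with $\eps\to0$, one therefore studies the measures
\[
\mu_\eps:=\frac{e_\eps(u_\eps)}{\pi L}\,\vol_g .
\]

In the plane their limits have atoms of integer mass. This goes back to Bethuel--Brezis--H\'elein \cite{BBH} for minimizers and to Comte--Mironescu \cite{CM} for general solutions. In higher dimensions, Lin--Rivi\`ere \cite{LR1} showed that minimizers concentrate on an area-minimizing integral current of codimension two. For arbitrary solutions with $\mu_\eps$ locally bounded, the limit is the sum of a smooth measure and the weight $|V|$ of a stationary rectifiable $(n-2)$-varifold. This comes from the work of Bethuel--Brezis--Orlandi \cite{BBO}, together with \cite{AS,BOS,Ch,St}; see \cite[Theorem~1.1]{PS} for the statement with smoothly converging metrics.

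To find which densities $V$ can have, one blows up at a point where $V$ has a tangent plane. This leads to the following situation.

\begin{definition}
Let $n\ge3$ and $P:=\R^{n-2}\times\{0\}$. A \emph{flat family of density $\theta\ge0$} is a sequence, indexed by $\eps\to0$, of solutions $u_\eps:B_2\subset\R^n\to\C$ of \eqref{gl} with respect to metrics $g_\eps$, such that $g_\eps$ converges to the Euclidean metric in $C^\infty_{loc}(B_2)$ and
\[
\mu_\eps\rightharpoonup\theta\,\cH^{n-2}\rest P\qquad\text{in }C^0_c(B_2)^*.
\]
We write $\cD$ for the set of positive densities of flat families in dimension $n$.
\end{definition}

\subsection{The density gap and its sharpness}
Pigati and Stern \cite{PS} discovered that $\cD=\{1\}\cup[2,\infty)$. We give a simpler proof of the two inclusions.

\begin{theorem}[Pigati--Stern]\label{gap}
If a flat family has density $\theta>0$, then $\theta=1$ or $\theta\ge2$.
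\end{theorem}

At $|V|$-almost every point, the dilations of the limit measure converge to a positive multiple of $\cH^{n-2}$ restricted to a plane, and a diagonal sequence of rescaled solutions is a flat family. So, as in \cite{PS}, the theorem has the following consequence.

\begin{corollary}
The density of the limit varifold $V$ lies in $\{1\}\cup[2,\infty)$ at $|V|$-almost every point.
\end{corollary}

\begin{theorem}[Pigati--Stern]\label{sharp}
For every $n\ge3$, each $\theta\in\{1\}\cup[2,\infty)$ is the density of a flat family with Euclidean metrics.
\end{theorem}

The proof of Theorem~\ref{gap} uses the standard identities and pointwise bounds listed in the appendix. Beyond these, its only input from Ginzburg--Landau theory is the clearing-out theorem, on which \cite{PS} also rests. That theorem is due to Lin--Rivi\`ere \cite{LR2} for $n=3$ and to Bethuel--Brezis--Orlandi \cite[Theorem~2]{BBO} in general. For Riemannian metrics, see \cite[Theorem~5.1]{Ch} and \cite{St}. We use it in this form.

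\begin{theorem}[Clearing-out]\label{clear}
There is $\eta=\eta(n)>0$ with the following property. Let $u_\eps$ solve \eqref{gl} on $B_2$, for metrics converging in $C^\infty_{loc}$ to the Euclidean one. Then there is $r_0>0$ such that, for small $\eps$, every $x\in\overline B_{3/2}$ with $|u_\eps(x)|^2\le\frac34$ satisfies
\[
\int_{B_r(x)}e_\eps(u_\eps)\ge\eta\, r^{n-2}\log(r/\eps)\qquad\text{for }\sqrt\eps\le r\le r_0 .
\]
\end{theorem}

\subsection{Proof ideas}
Write $x=(y,z)\in\R^{n-2}\times\R^2$. A typical slice $\{y\}\times\R^2$ contains a bounded number of vortices, with degrees $d_j$ and total degree $\kappa$. We show that the energy on such a slice is the planar Coulomb energy of these vortices.

Suppose that $0<\theta<2$ and $\theta\neq1$. Then $|\kappa|\le1$ and $\sum|d_j|\ge|\kappa|+2$. One can arrange that the vortices form a single cluster of size $\eps^\tau$ for some $\tau>0$. The energy of the slice outside the cluster is then $\pi\kappa^2$ per unit of $\log r$. By the monotonicity formula, this has to be at least the integral of $2W/\eps^2$ over the slice. But that integral is at least $\frac{3\pi}8\sum|d_j|$, which exceeds $\pi\kappa^2$.

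The comparison between the potential and the squared degree is the idea of \cite{PS}. From that paper we also take the form of the energy identity, the selection of slices by maximal functions and Allard's constancy lemma, the reduction to a single cluster by means of $\inf\cD$, the use of a gradient bound to estimate the potential, and the parity argument. The simplifications are the following.

\begin{enumerate}
\item In \cite{PS} the current $ju=u^1du^2-u^2du^1$ is written as an $n$-dimensional potential of the vorticity, which is then analysed at all scales by blow-up. We show directly that $ju$ is almost divergence-free \emph{within} most slices (Proposition~\ref{bs}). At each frequency in $z$, this is a pointwise interpolation inequality in $y$, of the kind studied by Maz'ya--Shaposhnikova \cite{MS}. It replaces the Green operator of the Hodge Laplacian, the Lorentz estimate, the limits of currents and varifolds, and the results of \cite{AS,BOS,JS}. The metric enters this step only as a small error in $L^2$.
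\item The lower bound for the potential is one application of the area formula (Proposition~\ref{pot}).
\item Both facts hold on most slices at once, so they can be inserted directly into the monotonicity formula. We need neither the $n$-dimensional computation of annular energies nor the final blow-up of \cite[Sections~4 and~5]{PS}.
\end{enumerate}

For Theorem~\ref{sharp} we follow \cite{PS} in rescaling the helical solutions of D\'avila--del Pino--Medina--Rodiac \cite{DDMR}. We obtain the necessary energy bounds from the statement of their theorem, by Caccioppoli's inequality, so that no estimate from inside their construction is needed.

\section{Preliminary estimates}\label{s.prelim}

In Sections \ref{s.prelim}--\ref{s.gap} we fix a flat family $u=u_\eps$ of density $\theta$, and $\eps$ is always small enough. Balls in $\R^n$, $\R^{n-2}$ and $\R^2$ are denoted by $B_r$, $B_r'$ and $D_r$. We set $Q:=B_1'\times D_1$ and $\omega:=|B_1'|$. Constants $C$ may depend on the family but not on $\eps$, while $C_n$ depends only on $n$.

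Norms and integrals are Euclidean unless marked otherwise, and $e:=\frac12|du|^2+W(u)/\eps^2$. On compact sets $e\,dx=(1+o(1))\,e_\eps(u)\vol_{g_\eps}$. Thus $\int e=O(L)$ on compact subsets of $B_2$, and $\int e=o(L)$ on compact subsets of $B_2\setminus P$. We fix a cutoff $\chi=\chi(z)\in C_c^\infty(D_1)$ with $0\le\chi\le1$ and $\chi=1$ on $D_{1/2}$.

The three lemmas in this section are known. We include their short proofs.

\begin{lemma}\label{small}
On every compact subset of $B_2$,
\[
\int\Big(|d_yu|^2+\frac{W(u)}{\eps^2}\Big)=o(L),\qquad \int\big|e-\tfrac12|ju|^2\big|=o(L).
\]
\end{lemma}

\begin{proof}
Test the stress-energy identity \eqref{stress} with the field $\varphi(x)(0,z)$, where $0\le\varphi\in C_c^\infty(B_2)$. Since $2e-|d_zu|^2=|d_yu|^2+2W/\eps^2$, this gives
\[
\int\varphi\Big(|d_yu|^2+\frac{2W(u)}{\eps^2}\Big)\le C\int|z||d\varphi|\,e+o(L)=o(L),
\]
because $z=0$ on the support of the limit measure.

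Next let $w:=1-|u|^2$, so that $|du|^2-|ju|^2=w|du|^2+\frac14|dw|^2$. By \eqref{ptwise} and the first estimate, $\int|w||du|^2\le C\|w/\eps\|_{L^2}\|du\|_{L^2}=o(L)$ on compact sets. Equation \eqref{gl} gives $\Delta_gw=2|u|^2w/\eps^2-2|du|_g^2$, hence $-w\Delta_gw\le2|w||du|_g^2$. Multiplying by $\varphi^2$ and integrating by parts, we get
\[
\int\varphi^2|dw|^2\le C\int\big(\varphi^2|w||du|^2+w^2|d\varphi|^2\big)=o(L).\qedhere
\]
\end{proof}

Define the vorticity set, and a slightly larger set, by
\[
\cV:=Q\cap\{|u|^2\le\tfrac12\},\qquad\cV^+:=Q\cap\{|u|^2\le\tfrac34\}.
\]
Let $\cV_y,\cV_y^+\subset D_1$ be their slices over $y$, and put $m(y):=\eps^{-2}|\cV^+_y|$. The next argument is from \cite{BBO}.

\begin{lemma}\label{volume}
We have $|z|\le o(1)$ uniformly on $\cV^+$, and $\int_{B_1'}m\le C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{clear} with $r$ fixed, limits of points of $\cV^+$ lie in the support of the limit measure. This proves the first claim.

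Let $x\in\cV^+$. The monotonicity formula \eqref{mono} gives
\[
\int_{\eps^{1/2}}^{\eps^{1/4}}\Big(r^{2-n}\int_{B_{5r}(x)}\frac{W(u)}{\eps^2}\Big)\frac{dr}r\le CL .
\]
So some $r=r_x\in[\eps^{1/2},\eps^{1/4}]$ satisfies
\[
\int_{B_{5r}(x)}\frac{W(u)}{\eps^2}\le Cr^{n-2}\le\frac CL\int_{B_r(x)}e,
\]
where the last step is Theorem~\ref{clear}. By Vitali's lemma there are disjoint balls $B_{r_x}(x)$ whose fivefold dilations cover $\cV^+$. Summing over them gives $\int_{\cV^+}W/\eps^2\le C$, and $W\ge\frac1{64}$ on $\cV^+$.
\end{proof}

The last lemma is a case of Allard's strong constancy lemma \cite{Al}. For the proof by singular integrals, compare \cite{DDG}.

\begin{lemma}\label{const}
The functions $f(y):=\frac1{\pi L}\int_{D_1}e(y,z)\,dz$ converge to $\theta$ in $L^1(B_1')$.
\end{lemma}

\begin{proof}
It suffices to treat $f_\chi:=\frac1{\pi L}\int\chi e\,dz$, which tends to $\theta$ weakly as a measure on $B'_{5/4}$. Multiply the first $n-2$ components of \eqref{stress} by $\chi$ and integrate in $z$. We obtain $\nabla f_\chi=\dv Y+Y_0$, with
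\[
|Y|+|Y_0|\le\frac CL\int_{D_1}\big(|d_yu||du|+o(1)e\big)\,dz\to0\quad\text{in }L^1(B'_{5/4})
\]
by Lemma~\ref{small}. Take $0\le\varphi\in C_c^\infty(B'_{5/4})$ equal to $1$ on $B_1'$, and let $F:=\varphi(f_\chi-\theta)$. Then $\nabla F=\dv(\varphi Y)+Z$, where $Z$ is supported in $\operatorname{spt}\varphi$, is bounded in $L^1$, and tends to $0$ weakly as a measure. With $\Gamma$ the fundamental solution of the Laplacian on $\R^{n-2}$,
\[
F=\textstyle\sum_{i,j}\partial_i\partial_j\Gamma*(\varphi Y_{ij})+\sum_i\partial_i\Gamma*Z_i .
\]
The first sum tends to $0$ in measure, by the Calder\'on--Zygmund weak $(1,1)$ estimate. The second tends to $0$ in $L^1_{loc}$, as one sees by approximating $\nabla\Gamma$ in $L^1_{loc}$ with continuous kernels. So $F\to0$ in measure. Since $F\ge-\theta\varphi$ and $\int F\to0$, we conclude that $\int|F|=\int F+2\int F^-\to0$.
\end{proof}

\section{The energy identity on slices and related bounds}\label{s.slice}

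\subsection{The energy of a slice is a Coulomb energy}
Fix a smooth function $a$ on $[0,\infty)$ with $a(t)=1/t$ for $t\ge\frac12$, and set
\[
\alpha:=a(|u|^2)\,ju=u^*\sigma,\qquad\sigma:=a(|w|^2)(w^1dw^2-w^2dw^1).
\]
The form $d\sigma$ on $\C$ is supported in $\{|w|^2\le\frac12\}$ and has integral $2\pi$. By \eqref{ptwise}, on $Q$ we have
\begin{equation}\label{alpha}
|d\alpha|\le C\eps^{-2}\mathbf 1_{\cV},\qquad|\alpha|+|\nabla\alpha|\le C\eps^{-2},\qquad|\alpha-ju|^2\le CW(u)/\eps^2 .
\end{equation}
We identify one-forms with vector fields, and write $\alpha=(\alpha',\alpha'')\in\R^{n-2}\times\R^2$. By \eqref{current} there is a field $\beta$ with $\dv\beta=0$ and $|\beta-ju|\le o(1)|ju|$. Hence Lemma~\ref{small} gives
\begin{equation}\label{errors}
\int_Q\Big(|\alpha'|^2+|\alpha-\beta|^2+\big|e-\tfrac12|\alpha|^2\big|\Big)=o(L).
\end{equation}

The vorticity of the slice over $y$ is $J_y:=\curl_z\alpha''(y,\cdot)$, extended by zero outside $D_1$. It is supported in $\cV_y\subset D_{1/4}$, and $\|J_y\|_{L^1}\le Cm(y)$. Its Biot--Savart field is
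\[
b_y:=\frac{z^\perp}{2\pi|z|^2}*J_y,\qquad\text{so that}\quad\dv b_y=0,\quad\curl b_y=J_y\quad\text{on }\R^2 .
\]

\begin{proposition}\label{bs}
As a function of $y\in B'_{1/2}$,
\[
\frac1L\int_{D_1}\big|e(y,z)-\tfrac12|b_y(z)|^2\big|\,dz\to0\qquad\text{in measure.}
\]
\end{proposition}

\begin{proof}
Let $v=(v',v''):=\chi\alpha$, defined on $B_1'\times\R^2$. By \eqref{errors}, and since the energy concentrates on $P$, we have $\int_Q|e-\frac12|v''|^2|=o(L)$ and $\int_Q|v''|^2=O(L)$. It is therefore enough to prove that
\begin{equation}\label{goal}
L^{-1/2}\|v''(y,\cdot)-b_y\|_{L^2(D_1)}\to0\qquad\text{in measure.}
\end{equation}

\emph{Step 1: two equations for the longitudinal part.} For $1\le i\le n-2$ and $k\in\{n-1,n\}$,
\begin{equation}\label{divcurl}
\begin{aligned}
\dv_zv''&=\dv\big(\chi(\alpha-\beta)\big)+\nabla\chi\cdot\beta-\dv_yv',\\
\partial_iv_k&=\partial_kv_i+(d\chi\wedge\alpha)_{ik}+\chi(d\alpha)_{ik}.
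\end{aligned}
\end{equation}
Let $h$ be the list of all components of $v'$, $\chi(\alpha-\beta)$, $\nabla\chi\cdot\beta$ and $d\chi\wedge\alpha$. By \eqref{errors}, and because $d\chi$ vanishes near $P$, we have $\|h\|_{L^2}^2=o(L)$. Choose $\delta=\delta_\eps\to0$ so slowly that $\|h\|^2_{L^2}=o(\delta^2L)$.

A hat denotes the Fourier transform in $z$, with dual variable $\xi\in\R^2$. Set
\[
A(y,\xi):=\frac{\xi}{|\xi|}\cdot\widehat{v''}(y,\xi),\qquad H(y,\xi):=|\hat h(y,\xi)| .
\]
By \eqref{alpha}, $|\widehat{\chi\,d\alpha}|(y,\xi)\le Cm(y)$ for every $\xi$. So for $|\xi|\ge1$ the equations \eqref{divcurl} give
\begin{equation}\label{two}
A=|\xi|^{-1}\dv_yY+Y_0\quad\text{with }|Y|+|Y_0|\le CH,\qquad|\nabla_yA|\le C\big(|\xi|H+m\big).
\end{equation}

\emph{Step 2: interpolation.} Let $M$ be the centered Hardy--Littlewood maximal operator in $y$, acting on functions extended by zero outside $B_1'$. Let $\varphi_\ell$ be a standard mollifier in $y$, at the scale $\ell:=\delta/|\xi|$. For $y\in B'_{1/2}$ and $|\xi|\ge1$, the two parts of \eqref{two} give
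\begin{align*}
|\varphi_\ell*A|&\le C\Big(\frac1{\ell|\xi|}+1\Big)MH\le\frac C\delta\,MH,\\
|A-\varphi_\ell*A|&\le C\ell\,M(\nabla_yA)\le C\delta\,MH+\frac{C\delta}{|\xi|}\,Mm .
\end{align*}
We use these bounds for $1\le|\xi|\le\eps^{-2}$, a region on which $\int|\xi|^{-2}d\xi=4\pi L$. The frequencies $|\xi|>\eps^{-2}$ contribute at most $C\eps^4\|\nabla_zv''(y,\cdot)\|_{L^2}^2\le C$ to $\int|A|^2d\xi$, by \eqref{alpha}. Hence
\[
\frac1L\int_{|\xi|\ge1}|A|^2\,d\xi\le C\delta^2(Mm)^2+\frac{C}{\delta^2L}\int_{\R^2}(MH)^2\,d\xi+\frac CL .
\]
The function $Mm$ is bounded in weak $L^1$ by Lemma~\ref{volume}, so the first term on the right tends to $0$ in measure. By the $L^2$ maximal theorem and Plancherel's theorem, the integral in $y$ of the second term is at most $C\|h\|_{L^2}^2/(\delta^2L)\to0$. Thus the left side tends to $0$ in measure.

\emph{Step 3: conclusion.} On the slice, $v''-b_y$ has divergence $\dv_zv''$ and curl $(d\chi\wedge\alpha)_{n-1,n}$. So its Fourier transform is at most $|A|+H$ in modulus for $|\xi|\ge1$. By Step~2, the part of $v''-b_y$ with these frequencies satisfies \eqref{goal}.

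The remaining part is bounded pointwise by
\[
C\int_{|\xi|<1}\Big(|\widehat{v''}|+\frac{|\widehat{J_y}|}{|\xi|}\Big)d\xi\le C\|\alpha(y,\cdot)\|_{L^1(D_1)}+Cm(y).
\]
This is $o(\sqrt L)$ in $L^1(B_1')$. Indeed $\int m\le C$, and applying Cauchy--Schwarz separately on $\{|z|<t\}$ and $\{|z|\ge t\}$ gives $\int_Q|\alpha|\le Ct\sqrt L+o(\sqrt L)$ for each $t>0$.
\end{proof}

\subsection{Good slices}
Fix $\gamma>0$, small in terms of $n$. By Lemmas \ref{volume} and \ref{const} and Proposition~\ref{bs}, there are a number $N$ independent of $\eps$ and sets $\cG=\cG_\eps\subset B'_{1/2}$ with $|B'_{1/2}\setminus\cG|\le\gamma$ such that, uniformly for $y\in\cG$,
\begin{equation}\label{good}
m(y)\le N,\qquad\int_{D_1}e(y,\cdot)=\pi\theta L+o(L),\qquad\int_{D_1}\big|e(y,\cdot)-\tfrac12|b_y|^2\big|=o(L).
\end{equation}
We call these slices \emph{good}. From now on, constants other than $C_n$ may depend on $\gamma$, and all error terms are uniform over good slices.

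Let $y\in\cG$. By \eqref{ptwise}, each point of $\cV_y$ is the center of a disk of radius $c\eps$ contained in $\cV_y^+$. So a maximal $\eps$-separated subset of $\cV_y$ has at most $CN$ points. It follows that the open $\eps$-neighborhood of $\cV_y$ has a bounded number of components $\Omega_j$, each of diameter at most $C\eps$. Pick points $z_j\in\Omega_j$. Since $|u|^2>\frac12$ on $\partial\Omega_j$, the map $u(y,\cdot)|_{\Omega_j}$ has a well-defined degree $d_j$ over the disk $\{|w|^2\le\frac12\}$, and
\[
\int_{\Omega_j}J_y=\int_{\Omega_j}u(y,\cdot)^*d\sigma=2\pi d_j .
\]
In particular the $d_j$ are bounded. Their sum $\kappa$ is the degree of $u(y,\cdot)$ on $\partial D_{1/2}$, which does not depend on $y$ by Lemma~\ref{volume}. We can now derive the energy identity of \cite{PS}.

\begin{proposition}\label{identity}
On every good slice,
\[
\theta=\sum_{i,j}d_id_js_{ij}+o(1),\qquad\text{where}\quad s_{ij}:=\frac{\log(\eps+|z_i-z_j|)}{\log\eps}.
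\]
\end{proposition}

\begin{proof}
Let $K_j(z):=(z-z_j)^\perp/(\eps^2+|z-z_j|^2)$. The contribution of $\Omega_j$ to $b_y$ differs from $d_jK_j$ by at most $C\eps/(\eps^2+|z-z_j|^2)$. Indeed, within distance $C\eps$ of $z_j$ both fields are $O(1/\eps)$, and farther away this is the mean value theorem for the kernel. Hence $\|b_y-\sum d_jK_j\|_{L^2}\le C$.

Let $t:=\eps+|z_i-z_j|$. Outside $D_{2t}(z_i)$ we have $K_i\cdot K_j=|z-z_i|^{-2}+O(t|z-z_i|^{-3})$. At each point of that disk, one of the two factors is $O(1/t)$, and both have integral $O(t)$ in modulus over the disk. So $\int_{D_1}K_i\cdot K_j=2\pi\log(1/t)+O(1)$, and the claim follows from \eqref{good}.
\end{proof}

\begin{corollary}\label{degrees}
For small $\eps$ we have $|\kappa|\le\theta$. If $\theta>0$, then every good slice meets $\cV$. If $\theta\notin\{0,1\}$, then $\sum|d_j|\ge2$ on every good slice.
\end{corollary}

\begin{proof}
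If $\sum|d_j|\le1$, then $\sum d_id_js_{ij}=\sum|d_j|\in\{0,1\}$. This gives the last two claims.

Suppose that $|\kappa|>\theta$ along a subsequence, and choose one good slice for each $\eps$. We may assume that the list of degrees is constant and that each $s_{ij}$ converges. The limits $\bar s_{ij}\in[0,1]$ satisfy $\bar s_{ii}=1$ and $\bar s_{ik}\ge\min\{\bar s_{ij},\bar s_{jk}\}$. So for each $t\in(0,1)$ the condition $\bar s_{ij}>t$ is an equivalence relation. Summing over its classes $I$, and using $d^2\ge|d|$ for integers, we reach the contradiction
\[
\theta=\sum_{i,j}d_id_j\bar s_{ij}=\int_0^1\sum_I\Big(\sum_{j\in I}d_j\Big)^2dt\ge|\kappa| .\qedhere
\]
\end{proof}

The next two bounds are the ones that enter the monotonicity formula.

\begin{lemma}\label{inner}
Let $y\in\cG$, and suppose that $\cV_y\subset\overline D_\rho(z_*)$ with $|z_*|\le\frac12$ and $\eps\le\rho\le\frac14$. Then
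\[
\int_{D_{2\rho}(z_*)}e(y,\cdot)\ge\pi\theta L-\pi\kappa^2\log(1/\rho)-o(L).
\]
\end{lemma}

\begin{proof}
We have $\int J_y=2\pi\kappa$ and $\int|J_y|\le C$. Hence $|b_y(z)|\le|\kappa||z-z_*|^{-1}+C\rho|z-z_*|^{-2}$ outside $D_{2\rho}(z_*)$. The integral of $\frac12|b_y|^2$ over $D_1\setminus D_{2\rho}(z_*)$ is thus at most $\pi\kappa^2\log(1/\rho)+C$. Now use \eqref{good}.
\end{proof}

\begin{proposition}\label{pot}
On every good slice,
\[
\int_{\cV_y}\frac{2W(u)}{\eps^2}\,dz\ge\Big(\frac{3\pi}8-o(1)\Big)\sum_j|d_j| .
\]
\end{proposition}

\begin{proof}
On $\cV$ we have $1-|u|^2\ge\frac12$, so the gradient bound \eqref{modica} gives
\[
\frac{2W(u)}{\eps^2}\ge(1-o(1))(1-|u|^2)\frac{|du|^2}2\ge(1-o(1))(1-|u|^2)\,\lvert\det d_zu\rvert .
\]
Almost every $w$ with $|w|^2\le\frac12$ has at least $\sum|d_j|$ preimages in $\cV_y$. The claim follows from the area formula, since $\int_{|w|^2\le1/2}(1-|w|^2)\,dw=\frac{3\pi}8$.
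\end{proof}

\section{Families of density less than two}\label{s.gap}

Assume now that $\theta>0$, and set $\theta_{\min}:=\inf\cD$ as in \cite{PS}. A flat family of positive density has $\cV\ne\emptyset$ by Corollary~\ref{degrees}. Theorem~\ref{clear} with a fixed radius then gives $\theta_{\min}\ge\eta/(\pi\omega)>0$.

\begin{proposition}\label{low}
If $\theta<\min\{2,2\theta_{\min}\}$, then $\theta=1$.
\end{proposition}

This implies Theorem~\ref{gap}. Indeed, suppose that $\theta<2$. Then $\theta_{\min}<2$, so all elements of $\cD$ close enough to $\theta_{\min}$ equal $1$. Hence $\theta_{\min}=1$, and the proposition applies to $\theta$ itself.

For the proof, fix $\tau\in(0,\frac12)$ with
\begin{equation}\label{tau}
\theta<2(1-\tau)\theta_{\min},
\end{equation}
and then fix a small $\gamma>0$ with its good slices $\cG$. By Lemmas \ref{small} and \ref{const}, the function
\[
q(y):=|f(y)-\theta|+\frac1L\int_{D_1}|d_yu|^2\,dz
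\]
tends to $0$ in $L^1(B_1')$. The weak $(1,1)$ maximal inequality therefore provides points $y_\eps\in\cG\cap B'_{1/4}$ with
\begin{equation}\label{base}
Mq(y_\eps)\to0,\qquad M\big(\mathbf 1_{B'_{1/2}\setminus\cG}\big)(y_\eps)\le C_n\gamma .
\end{equation}
By Corollary~\ref{degrees} we can choose a point $p_\eps=(y_\eps,z_\eps)\in\cV$. Following \cite{PS}, we first confine the vorticity to a thin cone through this point.

\begin{lemma}\label{cone}
For small $\eps$, every $(y,z)\in\cV$ satisfies $|z-z_\eps|\le\gamma\max\{|y-y_\eps|,\eps^\tau\}$.
\end{lemma}

\begin{proof}
Suppose that points $x_\eps=(y_\eps',z_\eps')\in\cV$ violate the inequality along a subsequence. Let $r:=|z_\eps'-z_\eps|$. Then $r>\gamma\eps^\tau$, and $r\to0$ by Lemma~\ref{volume}. The maps $\tilde u(x):=u(p_\eps+rx)$ solve \eqref{gl} with parameter $\eps/r$, on domains exhausting $\R^n$ and for metrics tending to the Euclidean one. Moreover
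\[
\tilde L:=\log(r/\eps)\ge(1-\tau-o(1))L .
\]

By \eqref{base}, a subsequence of their normalized energy measures converges to a measure $\nu$ with $\nu(B_R'\times\R^2)\le\frac\theta{1-\tau}\omega R^{n-2}$ for all $R$. Also by \eqref{base}, $\int|d_y\tilde u|^2=o(\tilde L)$ on compact sets. The first $n-2$ components of \eqref{stress} then give $\nabla_y\nu=0$. So $\nu=dy\otimes\lambda$ for a measure $\lambda$ on $\R^2$ with $\lambda(\R^2)\le\theta/(1-\tau)$.

Along a further subsequence, $(x_\eps-p_\eps)/r$ tends to a point $(y_0,z_0)$ with $|y_0|\le1/\gamma$ and $|z_0|=1$. For fixed $t>0$, apply Theorem~\ref{clear} to $B_{tr}(p_\eps)$ and $B_{tr}(x_\eps)$. It shows that $\lambda(\overline D_t(0))$ and $\lambda(\overline D_t(z_0))$ are at least $\eta/(\pi\omega)$. Hence $\lambda$ has atoms at $0$ and at $z_0$.

If $z$ is an atom, then the blow-ups of $\nu$ at $(0,z)$ converge to $\lambda(\{z\})\,\cH^{n-2}\rest P$. A diagonal sequence of rescalings of $\tilde u$ is therefore a flat family of density $\lambda(\{z\})$. So each atom has mass at least $\theta_{\min}$, and $2\theta_{\min}\le\theta/(1-\tau)$. This contradicts \eqref{tau}.
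\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
Suppose that $\theta\ne1$. By Corollary~\ref{degrees}, $|\kappa|\le1$, and $\sum|d_j|\ge2$ on every good slice. Since $\sum|d_j|$ has the parity of $\kappa$, in fact $\sum|d_j|\ge|\kappa|+2$. For $|\kappa|\le1$ we have $\frac38(|\kappa|+2)\ge\kappa^2+\frac18$, so Proposition~\ref{pot} gives
\begin{equation}\label{excess}
\int_{\cV_y}\frac{2W(u)}{\eps^2}\,dz\ge\pi\big(\kappa^2+\tfrac18\big)-o(1)\qquad\text{for all }y\in\cG .
\end{equation}

For $\eps^\tau\le r\le\frac14$, let $\cB_r$ be the geodesic ball of radius $r$ about $p_\eps$, and let $S_r:=\cG\cap B'_{(1-3\gamma)r}(y_\eps)$. By \eqref{base},
\[
|S_r|\ge(1-C_n\gamma)\,\omega r^{n-2},\qquad S_r\times D_{2\gamma r}(z_\eps)\subset B_{(1-\gamma)r}(p_\eps)\subset\cB_r .
\]
By Lemma~\ref{cone}, $\cV_y\subset\overline D_{\gamma r}(z_\eps)$ for $y\in S_r$. Integrating \eqref{excess} over $S_r$, we obtain, uniformly in $r$,
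\[
r^{2-n}\int_{\cB_r}\frac{2W(u)}{\eps^2}\ge(1-C_n\gamma)\,\pi\omega\big(\kappa^2+\tfrac18\big)-o(1).
\]
At the radius $s:=\eps^\tau$, we also integrate Lemma~\ref{inner} over $S_s$, with $\rho=\gamma s$. Since $\kappa^2\tau<\theta$, this gives
\[
s^{2-n}\int_{\cB_s}e\ge(1-C_n\gamma)\,\pi\omega(\theta-\kappa^2\tau)L-o(L).
\]

Insert both bounds into the monotonicity formula \eqref{mono}, between the radii $s$ and $\frac14$. Its right side is at most $\pi\omega\theta L+o(L)$, by the definition of a flat family. Dividing by $\pi\omega L$, we get
\[
\theta+o(1)\ge(1-C_n\gamma)\Big[\theta-\kappa^2\tau+\big(\kappa^2+\tfrac18\big)\tau\Big]=(1-C_n\gamma)\Big(\theta+\frac\tau8\Big).
\]
As $\tau$ was fixed before $\gamma$, this is false for small $\gamma$.
\end{proof}

\section{Families with prescribed density}

Let $\Psi(z)=\psi(|z|)z/|z|$ be the planar solution of \eqref{gl} with $\eps=1$ and degree one \cite{HH}. Here $\psi(0)=0$, $0<\psi<1$ on $(0,\infty)$, and $\psi\to1$ at infinity. We work in $\R^3=\R\times\C$ with the Euclidean metric.

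\begin{theorem}[{\cite[Theorem~1]{DDMR}}]\label{helix}
For each integer $\kappa\ge2$ and all small $\delta>0$, there is a solution $v_\delta:\R^3\to\C$ of \eqref{gl} with parameter $\delta$ such that
\[
\sup_{\R^3}\Big|v_\delta(y,z)-\prod_{j=1}^\kappa\Psi\Big(\frac{z-f_j^\delta(y)}{\delta}\Big)\Big|\le\frac C{\lvert\log\delta\rvert},
\]
where $\sqrt{\lvert\log\delta\rvert}\,f^\delta_j(y)\to\sqrt{\kappa-1}\,e^{iy}e^{2\pi i(j-1)/\kappa}$ uniformly as $\delta\to0$.
\end{theorem}

Given $s\in[0,1)$ and $\kappa\ge2$, set
\[
\delta:=\eps^{1-s},\qquad u_\eps(x):=v_\delta(x/\eps^s),\qquad c_j(y):=\eps^sf_j^\delta(y/\eps^s).
\]
For $\kappa=1$, set $u_\eps(y,z):=\Psi(z/\eps)$ and $c_1:=0$.

\begin{proposition}\label{examples}
These maps form a flat family of density $\kappa+\kappa(\kappa-1)s$.
\end{proposition}

The intervals $[\kappa,\kappa^2)$ with $\kappa\ge2$ cover $[2,\infty)$. So Theorem~\ref{sharp} follows for $n=3$, and for larger $n$ by adding variables on which the maps do not depend.

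\begin{proof}
The map $u=u_\eps$ solves \eqref{gl} with parameter $\eps$, and
\begin{equation}\label{close}
\sup_{\R^3}\Big|u-\prod_j\Psi\Big(\frac{z-c_j(y)}\eps\Big)\Big|\to0 .
\end{equation}
In particular $u$ is bounded, so $|du|\le C/\eps$ by elliptic estimates. The $c_j$ tend to $0$ uniformly, and for $i\ne j$ the distance $|c_i-c_j|$ is comparable to $\eps^sL^{-1/2}\gg\eps$. Fix $R$ so large that $|u|^2>\frac34$ wherever $\min_j|z-c_j(y)|\ge R\eps$.

\emph{Step 1: the curves are coarsely Lipschitz.} Let $|y-y'|\le c\eps$ with $c$ small. Then $|u(y',c_j(y))|\le\frac12$, so $c_j(y)$ is within $R\eps$ of some $c_i(y')$. The asymptotics of $f^\delta_j$ give $|c_j(y)-c_j(y')|=o(\eps^sL^{-1/2})$, which forces $i=j$. Iterating, we find
\begin{equation}\label{lip}
|c_j(y)-c_j(y')|\le C(|y-y'|+\eps)\qquad\text{for all }y,y'.
\end{equation}

\emph{Step 2: energy bounds.} Let $\rho(x):=\eps+\min_j|z-c_j(y)|$. By \eqref{lip}, for a small fixed $c>0$ the function $\rho$ is comparable to $\rho(x)$ on $B:=B_{2c\rho(x)}(x)$. We claim that
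\begin{equation}\label{whitney}
\int_{B_{c\rho(x)}(x)}e\le C\rho(x).
\end{equation}
Fix a large $R'$. If $\rho(x)\le R'\eps$, the claim follows from $e\le C\eps^{-2}$. Otherwise, by \eqref{lip}, each $z-c_j(y)$ varies on $B$ by at most a fraction $C(c+1/R')$ of its modulus. For $c$ small and $R'$ large, \eqref{close} then shows that $|u|^2>\frac34$ on $B$, and that $u=|u|e^{i\Phi}$ there with $|\Phi-\Phi(x)|\le1$. Equation \eqref{gl} becomes
\[
\dv(|u|^2\nabla\Phi)=0,\qquad\Delta|u|=|u||\nabla\Phi|^2-\eps^{-2}|u|(1-|u|^2).
\]
Let $\zeta\in C_c^\infty(B)$ equal $1$ on $B_{c\rho(x)}(x)$, with $|\nabla\zeta|\le C/\rho(x)$. Test the first equation with $\zeta^2(\Phi-\Phi(x))$ and the second with $\zeta^2(1-|u|)$. This gives
\[
\int\zeta^2|\nabla\Phi|^2\le C\int|\nabla\zeta|^2,\qquad
\int\zeta^2\Big(|\nabla|u||^2+\frac{W(u)}{\eps^2}\Big)\le C\int\big(\zeta^2|\nabla\Phi|^2+|\nabla\zeta|^2\big),
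\]
and \eqref{whitney} follows.

Given an open set $U\subset B_2$, apply Vitali's lemma to the balls $B_{c\rho(x)/5}(x)$ with $x\in U$. By \eqref{whitney}, $\int_Ue\le C\int_{U^*}\rho^{-2}$, where $U^*$ is the union of these balls. Hence $\int_{B_2}e\le CL$, and $\int_{B_2\cap\{|z|>t\}}e\le C(t)$ for each $t>0$ and small $\eps$.

\emph{Step 3: the density.} By Step~2, any subsequential limit of $\mu_\eps$ on $B_2$ is carried by $P$. This is all that was used to prove the first estimate of Lemma~\ref{small}, so $\int|d_yu|^2=o(L)$ on compact subsets. By \eqref{stress} the limit is then invariant in $y$. Thus the subsequence is a flat family of some density $\theta\ge0$.

On a good slice, the components $\Omega_i$ fall into $\kappa$ groups, one in each disk $D_{(R+1)\eps}(c_j(y))$. By \eqref{close}, each group has total degree one. The numbers $s_{ij}$ tend to $1$ within a group and to $s$ between different groups. Proposition~\ref{identity} gives $\theta=\kappa+\kappa(\kappa-1)s$, for every subsequence.
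\end{proof}

\appendix
\section{Standard facts}

Let $u=u_\eps$ solve \eqref{gl} on an open subset of $\R^n$, for metrics $g=g_\eps$ converging in $C^\infty_{loc}$ to the Euclidean one. The following statements hold uniformly on compact subsets as $\eps\to0$.

\subsection*{Pointwise bounds}
We have
\begin{gather}
|u|+\eps|du|+\eps^2|\nabla^2u|\le C,\label{ptwise}\\
\eps^2|du|^2\le1-|u|^2+o(1).\label{modica}
\end{gather}
The bound on $|u|$ is the Keller--Osserman estimate for $\eps^2\Delta_g|u|^2\ge2|u|^2(|u|^2-1)$. Elliptic estimates on balls of radius $\eps$ give the rest of \eqref{ptwise}. If \eqref{modica} failed at points $x_\eps$, a subsequence of $u(x_\eps+\eps\,\cdot)$ would converge in $C^1_{loc}$ to a bounded entire solution of $\Delta U=-(1-|U|^2)U$ with $|dU|^2>1-|U|^2$ at the origin. But every entire solution satisfies $|dU|^2\le1-|U|^2$, by Smyrnelis \cite[Theorem~3.3]{Sm}, who credits the statement to Farina. (The proof is the maximum principle for $p:=|dU|^2+|U|^2-1$, which satisfies $\Delta p\ge2|\nabla^2U|^2+2|U|^2p$.)

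\subsection*{Conservation laws}
Since $\Delta_gu$ is a real multiple of $u$, the form $ju$ is coclosed for $g$. In coordinates,
\begin{equation}\label{current}
\dv\beta=0,\qquad\text{where }\beta:=\sqrt{\det g}\;g^{-1}ju .
\end{equation}
The stress-energy tensor $e_\eps(u)g-du\otimes du$ is divergence-free for $g$. In coordinates, with $e$ the Euclidean energy density, this reads
\begin{equation}\label{stress}
\sum_{k=1}^n\partial_k\big(e\,\delta_{ik}-\partial_iu\cdot\partial_ku+R_{ik}\big)=S_i,\qquad|R|+|S|\le o(1)\,e,
\end{equation}
for $1\le i\le n$.

\subsection*{Monotonicity}
Let the domain be $B_2$, and let $\cB_r(x)$ denote the geodesic ball. For $x\in\overline B_{3/2}$ and $r\le\frac14$, it lies between the Euclidean balls of radii $(1\pm o(1))r$ about $x$. The monotonicity formula (see \cite[Lemma~II.2]{BBO}, and \cite[Proposition~A.1]{St} for manifolds) gives, for $0<s<t\le\frac14$,
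\begin{equation}\label{mono}
s^{2-n}\int_{\cB_s(x)}e+\int_s^t\Big(r^{2-n}\int_{\cB_r(x)}\frac{2W(u)}{\eps^2}\Big)\frac{dr}r\le(1+o(1))\,t^{2-n}\int_{\cB_t(x)}e .
\end{equation}

\begin{thebibliography}{99}

\bibitem{Al} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.

\bibitem{AS} L.~Ambrosio and H.~M. Soner, \emph{A measure theoretic approach to higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 27--49.

\bibitem{BBH} F.~Bethuel, H.~Brezis and F.~H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.

\bibitem{BBO} F.~Bethuel, H.~Brezis and G.~Orlandi, \emph{Asymptotics for the Ginzburg--Landau equation in arbitrary dimensions}, J. Funct. Anal. 186 (2001), 432--520.

\bibitem{BOS} F.~Bethuel, G.~Orlandi and D.~Smets, \emph{Improved estimates for the Ginzburg--Landau equation: the elliptic case}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 319--355.

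\bibitem{Ch} D.~R. Cheng, \emph{Asymptotics for the Ginzburg--Landau equation on manifolds with boundary under homogeneous Neumann condition}, J. Funct. Anal. 278 (2020); arXiv:1801.03987.

\bibitem{CM} M.~Comte and P.~Mironescu, \emph{Remarks on nonminimizing solutions of a Ginzburg--Landau type equation}, Asymptotic Anal. 13 (1996), 199--215.

\bibitem{DDMR} J.~D\'avila, M.~del Pino, M.~Medina and R.~Rodiac, \emph{Interacting helical vortex filaments in the three-dimensional Ginzburg--Landau equation}, J. Eur. Math. Soc. 24 (2022); arXiv:1901.02807.

\bibitem{DDG} G.~De Philippis, A.~De Rosa and F.~Ghiraldin, \emph{Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies}, Comm. Pure Appl. Math. 71 (2018), 1123--1148.

\bibitem{HH} R.-M. Herv\'e and M.~Herv\'e, \emph{\'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg--Landau}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 427--440.

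\bibitem{JS} R.~L. Jerrard and H.~M. Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations 14 (2002), 151--191.

\bibitem{LR1} F.~Lin and T.~Rivi\`ere, \emph{Complex Ginzburg--Landau equations in high dimensions and codimension two area minimizing currents}, J. Eur. Math. Soc. 1 (1999), 237--311.

\bibitem{LR2} F.~Lin and T.~Rivi\`ere, \emph{A quantization property for static Ginzburg--Landau vortices}, Comm. Pure Appl. Math. 54 (2001), 206--228.

\bibitem{MS} V.~Maz'ya and T.~Shaposhnikova, \emph{On pointwise interpolation inequalities for derivatives}, Math. Bohem. 124 (1999), 131--148.

\bibitem{PS} A.~Pigati and D.~Stern, \emph{Quantization and non-quantization of energy for higher-dimensional Ginzburg--Landau vortices}, Ars Inveniendi Analytica (2023), Paper No.~3, 55~pp.; arXiv:2204.06491.

\bibitem{Sm} P.~Smyrnelis, \emph{Gradient estimates for semilinear elliptic systems and other related results}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015); arXiv:1401.4847.

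\bibitem{St} D.~Stern, \emph{Existence and limiting behavior of min-max solutions of the Ginzburg--Landau equations on compact manifolds}, J. Differential Geom. 118 (2021), 335--371.

\end{thebibliography}

\end{document}
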